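\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\pd}{\partial}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{A short proof of the stability in $H^{1/2}$ of the sum of $K$
solitons for the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a sum of well separated Benjamin-Ono solitons,
ordered by speed, is stable in $H^{1/2}$. The error is $O(\al+L^{-1})$ for
a perturbation of size $\al$ and an initial spacing $L$, and the solitons
can be taken to move at constant speeds.
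\end{abstract}

\section{Introduction}

We consider real-valued solutions of the Benjamin-Ono equation
\begin{equation}\label{BO}
  u_t=(Du-u^2)_x,\qquad u(0,x)=u_0(x),\qquad D=\sqrt{-\pd_x^2},
\end{equation}
which describes internal waves in deep water \cite{Ben,Ono}. Its energy
space is $H^{1/2}(\R)$. We use the following form of the well-posedness
theorem of Ionescu and Kenig \cite{IK}. For real
$u_0\in H^\infty=\bigcap_n H^n(\R)$ there is a unique solution in
$C(\R;H^\infty)$, and for every $T>0$ the solution map extends to a
continuous map from real $H^{1/2}$ data to $C([-T,T];H^{1/2})$. This
extension defines the solution for data in $H^{1/2}$.

The solitons of \eqref{BO} are the travelling waves $Q_c(x-ct-x_0)$, with
\[
  Q_c(x)=\frac{2c}{1+c^2x^2},\qquad c>0 .
\]
The stability of one soliton in $H^{1/2}$ goes back to \cite{BBSSB}. For a
sum of $K$ separated solitons it is due to Gustafson, Takaoka and Tsai
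\cite{GTT}, and Kenig and Martel \cite{KM} independently proved a similar
result. We prove it in the following form.

\begin{theorem}[Stability of the sum of $K$ solitons]\label{main}
Given $0<c_1<\dots<c_K$, there are $L_0\ge1$ and $A_0,\al_0>0$ with the
following property. Suppose that $L>L_0$, $0<\al<\al_0$, and that
$u_0\in H^{1/2}(\R)$ satisfies
\begin{equation}\label{data}
  \Big\|u_0-\sum_{k=1}^K Q_{c_k}(\cdot-x_k^0)\Big\|_{H^{1/2}}\le\al,
  \qquad x_{k+1}^0-x_k^0>L\quad(1\le k<K).
\end{equation}
Then there are constants $v_k$, with $|v_k-c_k|\le A_0(\al+L^{-1})$, such
that the solution of \eqref{BO} obeys
\begin{equation}\label{concl}
  \Big\|u(t)-\sum_{k=1}^K Q_{c_k}(\cdot-x_k^0-v_kt)\Big\|_{H^{1/2}}
  \le A_0(\al+L^{-1}),\qquad t\ge0 .
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{GTT} asserts these bounds for some $C^1$ paths
$x_k(t)$, with $L^{-\theta_0}$ in place of $L^{-1}$ for some
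$\theta_0\in(0,1)$. It follows, for every such $\theta_0$, on taking
$x_k(t)=x_k^0+v_kt$.

The proofs in \cite{GTT,KM} use the method of Martel, Merle and Tsai
\cite{MMT}. They combine modulation, almost monotonicity of localized
masses, nonlocal commutator estimates and coercivity of the linearized
operator in a bootstrap argument. They have the merit of not using
integrability. With integrability, Badreddine, Killip and Vi\c san
\cite{BKV1} proved that exact multisolitons are uniformly orbitally stable
in $H^s$, $-\frac12<s\le\frac12$. Their argument rests on a variational
characterization and concentration compactness, and gives no rate. The
limit $t\to\infty$ is studied in \cite{GGM,GG,BKV2} by means of
G\'erard's explicit formula \cite{Ge}.

Our proof uses integrability, but no modulation, monotonicity, linearized
operator, bootstrap or concentration compactness. Up to a small error, the
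Fourier transform of $u_0$ is a sum of $K$ eigenfunctions of the Lax
operator, and these solve a linear system of ODEs in the frequency
variable. The flow changes only the diagonal coefficients of this system,
which move apart linearly in time. The system therefore decouples, and its
solutions are close to exponentials, which are the Fourier transforms of
solitons.

The algebraic identities we use are known. The Lax pair comes from
\cite{Na,BK}, and we use it in the forms given in \cite{Wu,Ge}. The first
identity in \eqref{wu} is Wu's \cite{Wu}; for \eqref{wu} without spatial
decay, see \cite{BKV1} and \cite[Proposition 3.1]{GG}, which also use
difference quotients. The use of Bessel's inequality with Wu's identity is
as in \cite{BKV1,BKV2}. Lemma \ref{flow} is the mechanism behind the
explicit formula \cite{Ge,KLV,BKV2}, and contains the linear motion of the
discrete scattering data found in \cite{FA}. For exact multisolitons, the
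system \eqref{system} without its error term appears in matrix form in
Sun's work \cite{Sun}. What we add is the estimate of the error term,
uniformly in the positions, and the deduction of \eqref{concl} from it. All
the identities are proved below, so that we rely only on well-posedness and
textbook spectral theory.

\section{Proof of stability}

We derive Theorem \ref{main} from three lemmas, which are proved in
section \ref{proofs}. Put $\de=\al+L^{-1}$. The constants in $\lesssim$ and
$O(\cdot)$ depend only on $c_1,\dots,c_K$, and we choose $\al_0$ and
$1/L_0$ so that $\de$ is small in terms of these speeds.

We may assume $u_0\in H^\infty$. Indeed, a general $u_0$ is the $H^{1/2}$
limit of $H^\infty$ data that satisfy \eqref{data} with $\al_n\to\al$. The
corresponding speeds $v_k$ converge along a subsequence, and \eqref{concl}
passes to the limit for each fixed $t$.

\subsection{The Lax operator}

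Let $q(t,\xi)=\frac1{2\pi}\int u(t,x)e^{-ix\xi}\,dx$ and $q_0=q(0,\cdot)$.
Then \eqref{BO} becomes
\begin{equation}\label{BOq}
  q_t=i\xi\,(|\xi|q-q*q),
\end{equation}
and the transform of $Q_c(\cdot-y)$ is $e^{-|\xi|/c-iy\xi}$. Since
$q(t,-\xi)=\overline{q(t,\xi)}$, we can work on the half-line $\xi>0$,
where a prime denotes $\pd_\xi$. Set
\[
  \ip fg=\int_0^\infty f\bar g\,d\xi,\qquad \norm f^2=\ip ff,\qquad
  \norm f_*=\norm{(1+\xi)^{1/2}f},
\]
and let $X^n$ be the space with norm $\norm{(1+\xi)^nf}$. The $H^{1/2}$
norm of a real function is equivalent to the norm $\norm\cdot_*$ of its
transform. Define
\[
  T_pf(\xi)=\int_0^\infty p(\xi-\eta)f(\eta)\,d\eta,\qquad
  \cL=\cL(t)=\xi-T_{q(t)} .
\]
By Young's inequality and $1+\xi\le(1+|\xi-\eta|)(1+\eta)$, the operators
$T_q$ and $T_{|\xi|q}$ are bounded on every $X^n$, with $C^1$ dependence on
$t$. They are self-adjoint on $X^0$. Hence $\cL$ is self-adjoint with
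domain $X^1$.

\begin{lemma}[Eigenfunctions]\label{eig}
Fix $t$ and let $\kappa=1+4\norm q_{L^2(\R)}^2$. Then
\begin{equation}\label{form}
  \tfrac12\norm f_*^2\le\ip{(\cL+\kappa)f}f\le\tfrac32\kappa\norm f_*^2,
  \qquad f\in X^1 .
\end{equation}
The negative spectrum of $\cL$ consists of isolated simple eigenvalues.
Each such eigenvalue $\la$ has an eigenfunction $g\in\bigcap_nX^n$ which is
continuous on $[0,\infty)$ and \emph{normalized} by $g(0)=1$. It satisfies
$g'\in X^1$ and
\begin{equation}\label{wu}
  \ip qg=\norm g^2=|\la|,\qquad (\cL-\la)g'=q-g .
\end{equation}
\end{lemma}

\subsection{Decomposition of the data}

Put $z_k=1/c_k+ix_k^0$, so that the $k$-th soliton in \eqref{data} has
transform $e^{-z_k\xi}$ on $\xi>0$.

\begin{lemma}[Decomposition of the data]\label{init}
The operator $\cL(0)$ has eigenvalues $\la_k=-c_k/2+O(\de)$,
$k=1,\dots,K$, whose normalized eigenfunctions $g_k$ satisfy
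$\norm{g_k}_*\lesssim1$ and
\begin{equation}\label{system}
  q_0=\sum_kg_k+r,\qquad
  g_k'+z_kg_k=\sum_{j\ne k}\frac{g_j}{\la_j-\la_k}+\rho_k ,
\end{equation}
where $r,\rho_k\in X^1$ and $\norm r_*+\norm{\rho_k}_*\lesssim\de$.
\end{lemma}

\subsection{Evolution of the eigenfunctions}

The next lemma carries \eqref{system} to later times.

\begin{lemma}[Evolution]\label{flow}
There are unitary operators $W(t)$ on $X^0$, $t\in\R$, such that
\begin{equation}\label{W}
  q(t)=W(t)q_0,\qquad \norm{W(t)f}_*\lesssim\norm f_*\quad(f\in X^1).
\end{equation}
If $g$ is a normalized eigenfunction of $\cL(0)$ with eigenvalue $\la<0$,
then $G=W(t)g$ is a normalized eigenfunction of $\cL(t)$, and
\begin{equation}\label{deriv}
  G'=W(t)(g'+2i\la t\,g).
\end{equation}
\end{lemma}

\subsection{Completion of the proof}

Let $v_k=-2\la_k=c_k+O(\de)$. Fix $t\ge0$ and set
\[
  W=W(t),\qquad G_k=Wg_k,\qquad \zeta_k=z_k+iv_kt,\qquad
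  E_k=e^{-\zeta_k\xi}.
\]
Thus $E_k$ is the transform of the $k$-th soliton in \eqref{concl}. By
Lemmas \ref{init} and \ref{flow}, we have $G_k(0)=1$ and
\begin{equation}\label{systemt}
  F_k:=G_k'+\zeta_kG_k=W(g_k'+z_kg_k)
  =\sum_{j\ne k}\frac{G_j}{\la_j-\la_k}+W\rho_k .
\end{equation}
Moreover $G_k$, $F_k$ and $E_k$ are $O(1)$ in the norm $\norm\cdot_*$.
Since $v_1<\dots<v_K$ and $t\ge0$,
\begin{equation}\label{sep}
  |\zeta_j-\zeta_k|>L\qquad(j\ne k).
\end{equation}

We remove the coupling in \eqref{systemt} by a change of unknown. Fix $k$
and put
\[
  w=G_k-E_k-\sum_{j\ne k}\beta_j(G_j-E_k),\qquad
  \beta_j=\frac1{(\la_j-\la_k)(\zeta_k-\zeta_j)}=O(L^{-1}).
\]
Then $w(0)=0$. As $G_j'+\zeta_kG_j=F_j+(\zeta_k-\zeta_j)G_j$, equation
\eqref{systemt} gives
\[
  w'+\zeta_kw=W\rho_k-\sum_{j\ne k}\beta_jF_j=:R,\qquad
  \norm R_*\lesssim\de .
\]
Therefore $w(\xi)=\int_0^\xi e^{-\zeta_ks}R(\xi-s)\,ds$, and by Minkowski's
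inequality
\[
  \norm w_*\le\norm R_*\int_0^\infty(1+s)^{1/2}e^{-s/c_k}\,ds\lesssim\de .
\]
It follows that $\norm{G_k-E_k}_*\lesssim\de$. By \eqref{system} and
\eqref{W},
\[
  \Big\|q(t)-\sum_kE_k\Big\|_*
  \le\sum_k\norm{G_k-E_k}_*+\norm{Wr}_*\lesssim\de ,
\]
which is \eqref{concl}. \qed

\medskip\noindent
{\it Remark.} The order of the solitons is used only in \eqref{sep}. If
the points $x_k^0$ are more than $L$ apart but in any order, the same proof
bounds the left side of \eqref{concl} by $A_0(\al+L^{-1}+\ell(t)^{-1})$ for
all $t\in\R$, where $\ell(t)$ is the least distance between the points
$x_k^0+v_kt$.

\section{Proofs of the lemmas}\label{proofs}

For $h>0$ we write $S_hf(\xi)=f(\xi+h)$ and $\Delta_h=(S_h-1)/h$. Unless
stated otherwise, limits as $h\to0$ are in $X^0$.

\subsection{Eigenfunctions}

\noindent{\it Proof of Lemma \ref{eig}.}
The operators $T_q(\xi+\kappa)^{-1}$ and
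$(\xi+\kappa)^{-1/2}T_q(\xi+\kappa)^{-1/2}$ have squared Hilbert-Schmidt
norms at most
\[
  \int_0^\infty\!\!\int_0^\infty
  \frac{|q(\xi-\eta)|^2}{(\eta+\kappa)^2}\,d\xi\,d\eta
  \le\frac{\norm q_{L^2(\R)}^2}\kappa\le\frac14
\]
(for the second, use $2ab\le a^2+b^2$ and symmetry). The bound on the
first shows, by Weyl's theorem, that the essential spectrum of $\cL$ is
$[0,\infty)$. The bound on the second gives
$|\ip{T_qf}f|\le\frac12\ip{(\xi+\kappa)f}f$, hence \eqref{form}.

Let $\cL g=\la g$ with $\la<0$ and $g\ne0$. From $g=(\xi-\la)^{-1}T_qg$ we
see that $g$ lies in every $X^n$, is continuous on $[0,\infty)$, and
satisfies
\begin{equation}\label{zero}
  |\la|\,g(0)=\ip gq .
\end{equation}
Evaluating the eigenvalue equation at $\xi+h$ gives
\[
  (\cL-\la)S_hg=\int_0^hg(\eta)\,S_{h-\eta}q\,d\eta-hS_hg ,
\]
and so
\begin{equation}\label{quot}
  (\cL-\la)\Delta_hg\longrightarrow g(0)q-g\qquad(h\to0).
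\end{equation}
The left side is orthogonal to $g$, so $g(0)\ip qg=\norm g^2$. Thus no
eigenfunction vanishes at $0$, which implies that $\la$ is simple. With
$g(0)=1$, this identity and \eqref{zero} give the first part of \eqref{wu}.

Write $\Delta_hg=a_hg+b_h$ with $b_h\perp g$. Since $\cL-\la$ has a bounded
inverse on $g^\perp$, \eqref{quot} shows that $b_h$ converges. Since
$\Delta_hg\to g'$ as distributions on $(0,\infty)$, the numbers $a_h$
converge too. Hence $\Delta_hg\to g'$ in $X^0$. As $\cL$ is closed,
\eqref{quot} yields $g'\in X^1$ and the second part of \eqref{wu}. \qed

\subsection{Decomposition of the data}

\noindent{\it Proof of Lemma \ref{init}.}
Here $\cL=\cL(0)$. Let $p_k(\xi)=e^{-|\xi|/c_k-ix_k^0\xi}$, and let
$e_k=e^{-z_k\xi}$ be its restriction to $\xi>0$. By \eqref{data} and
$\ip{e_j}{e_k}=(z_j+\bar z_k)^{-1}$,
\begin{equation}\label{gram}
  \Big\|q_0-\sum_ke_k\Big\|_*\lesssim\al,\qquad \norm{e_k}^2=\frac{c_k}2,
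  \qquad |\ip{e_j}{e_k}|\le L^{-1}\quad(j\ne k).
\end{equation}
In particular $\norm{q_0}^2=\sum_kc_k/2+O(\de)$, and $\kappa\lesssim1$ in
\eqref{form}.

We first locate the spectrum. Splitting the integral that defines $T_p$ at
$\eta=\xi$, we compute
\[
  T_{p_k}e_k=\Big(\xi+\frac{c_k}2\Big)e_k,\qquad
  T_{p_j}e_k=\frac{e_k-e_j}{z_j-z_k}+\frac{e_k}{\bar z_j+z_k}\quad(j\ne k).
\]
Both denominators on the right exceed $L$ in modulus. For
$p=q_0-\sum_jp_j$, Young's inequality gives
$\norm{T_pe_k}\le\norm p_{L^2(\R)}\norm{e_k}_{L^1}\lesssim\al$. Hence
$\norm{(\cL+c_k/2)e_k}\lesssim\de$, and the spectrum of $\cL$ contains a
point $\la_k=-c_k/2+O(\de)$. These points are distinct and negative, so
they are simple eigenvalues, and
\begin{equation}\label{quasi}
  \norm{(\cL-\la_k)e_k}\lesssim\de .
\end{equation}
If $\la$ is any other negative eigenvalue, then \eqref{wu} and Bessel's
inequality give $|\la|+\sum_k|\la_k|\le\norm{q_0}^2$, so that
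$|\la|\lesssim\de$. Thus every point $\mu\ne\la_k$ of the spectrum
satisfies $|\mu-\la_k|\gtrsim1$, and therefore
$\mu+\kappa\lesssim|\mu-\la_k|^2$. Since $\norm{g_k}^2=|\la_k|$, the
spectral theorem and \eqref{form} yield
\begin{equation}\label{gap}
  \norm f_*\lesssim\norm{(\cL-\la_k)f}+|\ip f{g_k}|,\qquad f\in X^1 .
\end{equation}
We apply this inequality twice.

First take $f=e_k-g_k$. For $j\ne k$, \eqref{quasi} gives
\[
  (\la_k-\la_j)\ip{e_j}{g_k}=\ip{(\cL-\la_j)e_j}{g_k}=O(\de).
\]
By \eqref{wu} and \eqref{gram} it follows that
$\ip{e_k-g_k}{g_k}=\ip{e_k-q_0}{g_k}=O(\de)$. So \eqref{quasi} and
\eqref{gap} give
\begin{equation}\label{close}
  \norm{g_k-e_k}_*\lesssim\de .
\end{equation}
Define $r$ and $\rho_k$ by \eqref{system}. They lie in $X^1$ by Lemma
\ref{eig}, and \eqref{gram} and \eqref{close} show that
$\norm{g_k}_*\lesssim1$ and $\norm r_*\lesssim\de$.

Next take $f=\rho_k$. By \eqref{wu},
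\[
  (\cL-\la_k)\rho_k=q_0-g_k-\sum_{j\ne k}g_j=r .
\]
Integrating by parts, with $g_k(0)=e_k(0)=1$ and $z_k+\bar z_k=2/c_k$, and
then using \eqref{gram} and \eqref{close}, we find
\[
  \ip{\rho_k}{e_k}=-1+\frac2{c_k}\ip{g_k}{e_k}
  -\sum_{j\ne k}\frac{\ip{g_j}{e_k}}{\la_j-\la_k}=O(\de).
\]
Hence \eqref{gap} and \eqref{close} give
$\norm{\rho_k}_*\lesssim\de+\de\norm{\rho_k}$. The last term is absorbed
for small $\de$. \qed

\subsection{Evolution}

\noindent{\it Proof of Lemma \ref{flow}.}
Define
\[
  P=i\xi^2-2iM,\qquad
  Mf(\xi)=\int_0^\infty\min(\xi,\eta)\,q(\xi-\eta)f(\eta)\,d\eta .
\]
Since $2\min(\xi,\eta)=\xi+\eta-|\xi-\eta|$, we have
\[
  P=i\cL^2+B,\qquad B=i(T_{|\xi|q}-T_q^2).
\]
The operator $B$ is skew-adjoint on $X^0$ and bounded on every $X^n$,
continuously in $t$. We claim that
\begin{equation}\label{lax}
  q_t=Pq,\qquad \cL_t=[P,\cL]=[B,\cL].
\end{equation}
For $\xi,\eta\ge0$, the function $m(s)=\min(\xi,s)-\min(\eta,s)$ vanishes
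for $s\le0$ and satisfies $m(s)+m(\xi+\eta-s)=\xi-\eta$. Symmetrizing under
$s\mapsto\xi+\eta-s$ therefore gives
\begin{equation}\label{sym}
  2\int_0^\infty m(s)\,q(\xi-s)q(s-\eta)\,ds=(\xi-\eta)\,(q*q)(\xi-\eta).
\end{equation}
For $\eta=0$ this says $2Mq=\xi\,(q*q)$, so $q_t=Pq$ by \eqref{BOq}. Next,
\[
  [P,\cL]=-i[\xi^2,T_q]-2i[M,\xi]+2i[M,T_q].
\]
The first two terms together have kernel
$-i(\xi-\eta)|\xi-\eta|\,q(\xi-\eta)$, and the kernel of the third is $i$
times \eqref{sym}. By \eqref{BOq} the sum is $-q_t(\xi-\eta)$, which is the
kernel of $\cL_t$. This proves \eqref{lax}.

Let $U(t)$ solve the linear ODE $U_t=BU$, $U(0)=I$. It is unitary on $X^0$,
and invertible and $C^1$ in $t$ on every $X^n$. By \eqref{lax},
$U^{-1}\cL U$ is constant in $t$. So $W(t)=U(t)e^{it\cL(0)^2}$ is unitary,
preserves $X^1$, and satisfies
\begin{equation}\label{inter}
  \cL(t)W(t)=W(t)\cL(0),\qquad
  \frac d{dt}(W^*f)=W^*(f_t-Pf)\quad\text{for }f\in C^1(\R;X^2).
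\end{equation}
Taking $f=q$ gives $q(t)=W(t)q_0$. In particular, $\kappa$ in \eqref{form}
does not depend on $t$, and the bound in \eqref{W} follows from
\eqref{form} and the first identity in \eqref{inter}.

Now $G=W(t)g=e^{it\la^2}U(t)g$ satisfies $\cL(t)G=\la G$ and $G_t=PG$, and
it is $C^1$ in $t$ with values in every $X^n$. It is normalized, because
\eqref{zero} gives $|\la|\,G|_{\xi=0}=\ip G{q(t)}=\ip g{q_0}=|\la|$.
Changing variables in $MS_hG$, we find
\[
  [S_h,M]G(\xi)=\int_0^\infty\min(h,\eta)\,q(\xi+h-\eta)G(\eta)\,d\eta .
\]
Hence, as $h\to0$,
\[
  [\Delta_h,P]G=iS_h\Big((2\xi-h)G-2T_q\big(\min(1,\xi/h)\,G\big)\Big)
  \longrightarrow2i\cL G=2i\la G ,
\]
and these functions are bounded in $X^0$ for $h\le1$ and bounded $t$. By
\eqref{inter} with $f=\Delta_hG$ and dominated convergence,
\[
  W(t)^*\Delta_hG(t)-\Delta_hg
  =\int_0^tW(\tau)^*[\Delta_h,P(\tau)]G(\tau)\,d\tau
  \longrightarrow2i\la t\,g .
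\]
Since $\Delta_hg\to g'$ and $\Delta_hG\to G'$ by the proof of Lemma
\ref{eig}, this gives \eqref{deriv}. \qed

\end{document}
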